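\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\pb}{\overline\partial}
\newcommand{\pbk}{\partial_{\overline k}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[The anisotropic Calder\'on problem in the plane]
{A SHORT PROOF OF UNIQUENESS IN THE ANISOTROPIC CALDER\'ON PROBLEM IN THE PLANE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Astala, Lassas and P\"aiv\"arinta proved that boundary
measurements determine an anisotropic $L^\infty$ conductivity in the plane up to
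a change of coordinates. We give a short proof that uses only textbook facts on
quasiconformal maps. The isotropic theorem of Astala and P\"aiv\"arinta is not
assumed; it comes out as a special case.

\section{INTRODUCTION}

Let $\Om\subset\R^2$ be a bounded simply connected domain. An electric potential
in $\Om$ obeys the equation
\begin{equation}\label{cond}
\nabla\cdot\sigma\nabla u=0,
\end{equation}
where the conductivity $\sigma=[\sigma^{jk}]$ takes values in the positive
definite symmetric matrices. No regularity of $\p\Om$ is assumed, so the boundary
value of $v\in H^1(\Om)$ is understood as its class $[v]$ in
$H^1(\Om)/H^1_0(\Om)$. The Dirichlet-to-Neumann map is given by
\begin{equation}\label{DN}
\langle\Lambda_\sigma[u],[v]\rangle=\int_\Om\sigma\nabla u\cdot\nabla v\,dx,
\end{equation}
where $u\in H^1(\Om)$ solves \eqref{cond} and $v\in H^1(\Om)$ is arbitrary.
A change of coordinates $F$ replaces $\sigma$ by
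\[
F_*\sigma=\Big(\frac{DF\,\sigma\,DF^t}{\det DF}\Big)\circ F^{-1},
\]
and changes of coordinates that fix the boundary cannot be detected from
$\Lambda_\sigma$. The inverse problem asks whether this is the only ambiguity.

Calder\'on \cite{C} posed the problem for scalar $\sigma$. Sylvester and Uhlmann
\cite{SyU} solved it for smooth conductivities in dimensions three and higher. In
the plane, Nachman \cite{N} treated scalar conductivities with two derivatives,
Brown and Uhlmann \cite{BU} those with one, and Astala and P\"aiv\"arinta
\cite{AP} the bounded measurable ones. Sylvester \cite{Sy} brought isothermal
coordinates into the anisotropic problem, and Sun and Uhlmann \cite{SuU} lowered
the smoothness needed there.

Denote by $\Sigma(\Om)$ the set of measurable symmetric $\sigma$ with
$C_0^{-1}I\le\sigma\le C_0I$ in $\Om$ for some $C_0<\infty$. Our subject is the
following theorem of Astala, Lassas and P\"aiv\"arinta \cite[Theorem 1]{ALP}.

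\begin{Mtheorem}\label{main}
Let $\Om\subset\R^2$ be a bounded simply connected domain, and let
$\sigma_1,\sigma_2\in\Sigma(\Om)$ satisfy
$\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$. Then there is a quasiconformal
homeomorphism $F$ of the plane such that
\[
F(x)=x\quad\text{for all }x\notin\Om,\qquad
\sigma_2=F_*\sigma_1\quad\text{a.e. in }\Om.
\]
\end{Mtheorem}

In particular $F$ maps $\Om$ onto itself, fixes every point of $\p\Om$, and
belongs to $W^{1,2}(\Om)$ together with its inverse. In the language of
\cite{ALP}, the map $\Lambda_\sigma$ thus determines the class $E_\sigma$ of
$\sigma$ modulo $W^{1,2}$-diffeomorphisms fixing the boundary.

The proof in \cite{ALP} takes three results from \cite{AP}: the existence of
exponentially growing solutions, the subexponential growth of their correction
factors, and the isotropic uniqueness theorem. Here none of these is quoted. Two
changes make the complete argument short.

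The first concerns subexponential growth, which is the analytic core of the
theorem. In \cite[Section 7]{AP} the phase of the solution is treated as a
quasiconformal map solving a nonlinear equation. One passes to the inverse map,
reduces by compactness to a linear equation with an oscillating coefficient, and
studies its Neumann series term by term by Fourier analysis. The quantitative
versions in \cite{CFR,FP} also go through this linear equation. We replace all of
this by the one-line identity \eqref{key}, which computes
$\pb\log(f-\nu\ol f)$ for a smooth approximation $\nu$ of the Beltrami
coefficient $\mu$. For differentiable $\mu$ the substitution $f-\mu\ol f$ is
classical, see Bers and Nirenberg \cite{BN}, and smoothing the coefficient before
the Liouville substitution is a device used in \cite{PPU}. Its application to
the logarithm, in Lemma \ref{growth}, appears to be new.

The second change is that we never set up an isotropic boundary value problem.
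We show instead that the values of the exponentially growing solutions at a
single point determine both the point and the isotropic conductivity
(Lemma \ref{point}). This removes from the proof in \cite{ALP} the Beltrami
equation with two coefficients, the $\sigma$-Hilbert transform, the exterior
boundary value problem, the transport of $\Lambda_\sigma$ to a new domain, and
the Riemann maps and Beurling--Ahlfors extension. The closest earlier work is by
Henkin and Santacesaria \cite{HS} and by Hamilton, Lassas and Siltanen
\cite{HLS}, who compute isotropic scattering data directly from anisotropic
measurements.

The remaining ideas are due to \cite{AP}, which builds on the $\pb$-method of
\cite{N}. They are the use of equation \eqref{belt} and its exponentially growing
solutions, the equation in the parameter $k$, the comparison of logarithms in
Lemma \ref{dbar}, and the counting of zeros in Lemma \ref{point}. For the use of
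Stoilow's theorem in Lemma \ref{cgo}, compare \cite[Section 3]{ALP2}. All these
steps are proved in full in Section \ref{sec:proof}.

\section{CONSEQUENCES OF THE PROOF OF THEOREM \ref{main}}

Two by-products are stated here and proved in Section \ref{sec:cons}. For
applications of Theorem \ref{main} to unbounded domains and to partial data, see
\cite[Section 2]{ALP}.

\subsection{Isotropic Conductivities}
We recover the main result of \cite{AP}.

\begin{theorem}\label{iso}
If the conductivities in Theorem \ref{main} are scalar, then
$\sigma_1=\sigma_2$ almost everywhere.
\end{theorem}

\subsection{The Rate of Subexponential Growth}
Stability estimates require a rate in the growth estimate, see \cite{CFR,FP}.
Our argument gives one directly.

\begin{theorem}\label{rate}
For each $0<\kappa<1$ there are $C<\infty$ and $2<r<\infty$ with the following
property. Let $\mu$ be real, measurable and supported in the closed unit disc,
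with $|\mu|\le\kappa$. For $|k|\ge1$ let $f=e^{kz+m}$ be the solution of
$\pb f=\mu\ol{\p f}$ with $m$ continuous and $m(\infty)=0$. Then
\[
\|m\|_\infty\le C+C|k|\sup_{|y|\le1/|k|}\|\mu(\cdot+y)-\mu\|_{L^r}.
\]
\end{theorem}

\section{PROOF OF THEOREM \ref{main}}\label{sec:proof}

\subsection{Preliminary Considerations}\label{sec:prel}
We write $z=x^1+ix^2$, $\p=\p_z$ and $\pb=\p_{\ol z}$. The principal logarithm
is denoted by $\Log$, and $C_0(\C)$ is the space of continuous functions tending
to zero at infinity. A function $f\in W^{1,2}_{loc}(\C)$ is quasiregular if
$|\pb f|\le\kappa|\p f|$ a.e.\ for some $\kappa<1$, and quasiconformal if it is
also a homeomorphism of $\C$. We use three classical facts, see
\cite[Chapters 3--5]{AIM}.

\smallskip
{\bf (T1)} {\it Cauchy and Beurling transforms.} Let $\D$ be a disc, let
$2<p<\infty$, and extend functions in $L^p(\D)$ by zero. The Cauchy transform
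$Ph=\frac1{\pi z}*h$ is bounded from $L^p(\D)$ to $C_0(\C)$ and to
$W^{1,p}(\C)$, hence compact on $L^p(\D)$. One has $\pb Ph=h$ and $\p Ph=Sh$,
where the norm $\|S\|_p$ of $S$ on $L^p(\C)$ tends to $1$ as $p\to2$. By
Liouville's theorem, $m=P\pb m$ whenever $m\in C_0(\C)$ and $\pb m\in L^p(\D)$.

\smallskip
{\bf (T2)} {\it Measurable Riemann mapping theorem.} If $\alpha$ has compact
support and $\|\alpha\|_\infty<1$, there is a quasiconformal $F$ with
$\pb F=\alpha\,\p F$ and $F(z)=z+O(1/z)$ at infinity. Quasiconformal maps form a
group, preserve orientation and null sets, and have positive Jacobian a.e.
Composition with them preserves $W^{1,2}_{loc}$, and the chain rule and the
change of variables formula hold.

\smallskip
{\bf (T3)} {\it Stoilow factorization.} A quasiregular $f$ has the form
$H\circ\chi$ with $H$ entire and $\chi$ quasiconformal. So $f$ is continuous. If
$f$ is not constant, its zeros are isolated and $\p f\ne0$ a.e. The winding
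number of $f$ along a circle free of zeros is the number of zeros inside, counted
with positive multiplicities.

\smallskip
We recall how (T2) gives isothermal coordinates, as in \cite{Sy,ALP}. Extend
$\sigma\in\Sigma(\Om)$ by the identity matrix outside $\Om$. The quadratic form
$\xi\cdot\sigma^{-1}\xi$ on $\R^2=\C$ is a positive multiple of
$|\xi+\alpha\ol\xi|^2$, where
\[
\alpha=\frac{\sigma^{22}-\sigma^{11}-2i\sigma^{12}}
{\sigma^{11}+\sigma^{22}+2\sqrt{\det\sigma}}.
\]
Here $\|\alpha\|_\infty<1$, and $\alpha=0$ outside $\Om$. The map $F=F_\sigma$
given by (T2) satisfies $|DF\,\xi|=|\p F|\,|\xi+\alpha\ol\xi|$. Hence $DF^tDF$ is
a multiple of $\sigma^{-1}$, that is, $DF\,\sigma\,DF^t$ is scalar. Comparing
determinants we get
\[
F_*\sigma=\gamma I,\qquad \gamma=\sqrt{\det\sigma}\circ F^{-1}.
\]
For $u,v\in W^{1,2}_{loc}(\C)$ with $v$ compactly supported, a change of
variables gives
$\int\gamma\nabla u\cdot\nabla v=\int\sigma\nabla(u\circ F)\cdot\nabla(v\circ F)$.
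Thus $\nabla\cdot\gamma\nabla u=0$ in $\C$ if and only if $u\circ F$ solves
\eqref{cond} in $\C$.

\subsection{Conjugate Functions}
Put $\mu=(1-\gamma)/(1+\gamma)$. For real $u,v\in W^{1,2}_{loc}(\C)$, the
function $f=u+iv$ satisfies
\begin{equation}\label{belt}
\pb f=\mu\,\ol{\p f}\quad\text{in }\C
\end{equation}
exactly when $\nabla v=(-\gamma\p_2u,\gamma\p_1u)$. Given $u$, such a $v$ exists
exactly when $\nabla\cdot\gamma\nabla u=0$. Therefore the real solutions of
\eqref{cond} in $\C$ are the functions
\begin{equation}\label{dict}
U=\re f\circ F_\sigma,\qquad f\text{ a solution of \eqref{belt}}.
\end{equation}
Solutions in $\C$ are always taken in $W^{1,2}_{loc}$. By (T3) they have
continuous representatives, and we use these. The boundary data enter the proof
only through the next lemma.

\begin{lemma}\label{glue}
Let $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$. For every real solution $U_1$ of
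$\nabla\cdot\sigma_1\nabla U_1=0$ in $\C$ there is a real solution $U_2$ of
$\nabla\cdot\sigma_2\nabla U_2=0$ in $\C$ that equals $U_1$ at every point of
$\C\setminus\Om$.
\end{lemma}

\begin{proof}
Choose $w\in H^1_0(\Om)$ so that $U_2=U_1+w$ solves the $\sigma_2$-equation in
$\Om$, and extend $w$ by zero. For $v\in C_c^\infty(\C)$, the functions
$\sigma_j\nabla U_j\cdot\nabla v$, $j=1,2$, have equal integrals over $\Om$ by
\eqref{DN}, and they agree a.e.\ outside $\Om$. So $U_2$ is a solution in $\C$.
In particular we may take $w$ continuous.

Let $z_0\notin\Om$. As $\Om$ is simply connected, every circle centred at $z_0$
meets $\C\setminus\Om$. Each $\phi\in C_c^\infty(\Om)$ therefore vanishes
somewhere on every such circle, and integration along the circles gives
\[
\frac1{t^2}\int_{|z-z_0|<t}|\phi|^2\,dx\le
4\pi^2\int_{|z-z_0|<t}|\nabla\phi|^2\,dx.
\]
By density this holds for $\phi=w$. Letting $t\to0$ we get $w(z_0)=0$.
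\end{proof}

\subsection{Solutions of Complex Geometrical Optics}
In this subsection and the next, $\mu$ is any real measurable function with
compact support and $|\mu|\le\kappa<1$. Fix an open disc $\D$ containing the
support, and $p>2$ with $\kappa\|S\|_p<1$. Note that \eqref{belt} is linear over
$\R$ only, and that its solutions are holomorphic near infinity.

\begin{lemma}\label{cgo}
For all $k,\lambda\in\C$ there is a unique solution $f_\lambda(\cdot,k)$ of
\eqref{belt} with $e^{-kz}f_\lambda(z,k)\to\lambda$ as $z\to\infty$. It has no
zeros if $\lambda\neq0$. Moreover,
\begin{equation}\label{rep}
f_\lambda(\cdot,k)=e^{kz}\big(\lambda+Ph_\lambda(k)\big),
\end{equation}
where $h_\lambda(k)\in L^p(\D)$ is $\R$-linear in $\lambda$ and $C^\infty$ in $k$.
\end{lemma}

\begin{proof}
Let $f\not\equiv0$ be a solution with $e^{-kz}f\to\lambda$. Near infinity
$e^{-kz}f$ is bounded, holomorphic and, by (T3), not identically zero. Hence it
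equals $cz^{-n}(1+o(1))$ with $c\ne0$ and $n\ge0$. The winding number of $f$
along large circles is then $-n$. By (T3), $n=0$ and $f$ has no zeros. In
particular $\lambda=c\neq0$, which proves uniqueness.

Put $e_k=e^{-2i\im(kz)}$. For $h\in L^p(\D)$, the function $e^{kz}(\lambda+Ph)$
solves \eqref{belt} if and only if
\[
T_kh:=h-\mu e_k\ol{Sh}-\mu e_k\ol{kPh}=\mu e_k\ol{k\lambda}.
\]
On the real Banach space $L^p(\D)$, the second term of $T_k$ has norm less than
one and the third is compact. So $T_k$ is Fredholm of index zero. If $T_kh=0$,
then $e^{kz}Ph=0$ by uniqueness, and $h=0$. Thus $T_k$ is invertible. Since $T_k$
and the right-hand side are smooth in $k$ in their respective norms, so is the
solution $h_\lambda(k)$.
\end{proof}

For $|\lambda|=1$, the function $e^{-kz}f_\lambda/\lambda$ is continuous and free
of zeros on the simply connected space $(\C\cup\{\infty\})\times\C$. It equals
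$1$ on the connected set $\{z=\infty\}\cup\{k=0\}$. It therefore has a continuous
logarithm $m_\lambda$ vanishing on that set:
\[
f_\lambda(z,k)=\lambda\,e^{kz+m_\lambda(z,k)},\qquad
m_\lambda(\cdot,k)\in C_0(\C)\cap W^{1,p}_{loc}(\C).
\]
We now come to the main step.

\begin{lemma}\label{growth}
The quantity $\rho(k)=\sup_{|\lambda|=1}\|m_\lambda(\cdot,k)\|_\infty$ is finite
for every $k$, and $\rho(k)=o(|k|)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Fix $2<q<p$ and let $1/r=1/q-1/p$. Constants $C$ depend only on $\kappa$, $\D$,
$p$ and $q$. Write $f=f_\lambda(\cdot,k)$, $m=m_\lambda(\cdot,k)$ and
$g=\p f/f=k+\p m$. By \eqref{belt}, $|\pb m|=|\mu||g|$. By (T1), $g=k+S\pb m$.
Hence
\[
\|g\|_{L^p(\D)}\le|k|\,|\D|^{1/p}+\kappa\|S\|_p\|g\|_{L^p(\D)},
\qquad\text{so}\qquad \|g\|_{L^p(\D)}\le C|k|.
\]

Take any $\nu\in C_c^\infty(\D)$ with $|\nu|\le\kappa$, and set
\[
\widetilde m=m+\Log\big(1-\nu\ol f/f\big)\in C_0(\C)\cap W^{1,p}_{loc}(\C).
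\]
Then $|\widetilde m-m|\le-\log(1-\kappa)$ and
$\lambda e^{kz+\widetilde m}=f-\nu\ol f$. Since $\pb\,\ol f=\ol{\p f}$, equation
\eqref{belt} gives
\begin{equation}\label{key}
\pb\widetilde m=\frac{(\mu-\nu)\,\ol{\p f}-\ol f\;\pb\nu}{f-\nu\ol f}.
\end{equation}
Thus $(1-\kappa)|\pb\widetilde m|\le|\mu-\nu||g|+|\pb\nu|$. By (T1) we have
$\|\widetilde m\|_\infty\le C\|\pb\widetilde m\|_{L^q(\D)}$, and H\"older's
inequality yields
\begin{equation}\label{est}
\rho(k)\le C\big(1+\|\pb\nu\|_{L^r}+|k|\,\|\mu-\nu\|_{L^r}\big).
\end{equation}
So $\limsup_{k\to\infty}\rho(k)/|k|\le C\|\mu-\nu\|_{L^r}$. As $r<\infty$, the
right-hand side becomes arbitrarily small when $\nu$ runs through
mollifications of $\mu$.
\end{proof}

\subsection{Dependence on the Parameter $k$}
By $\R$-linearity in $\lambda$ we can write
\begin{equation}\label{AB}
f_\lambda=\lambda A+\ol{\lambda B}=\re(\lambda u^+)+i\im(\lambda u^-),
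\qquad u^\pm=A\pm B.
\end{equation}
By \eqref{rep}, the functions $A(z,k)$ and $B(z,k)$ are continuous on $\C^2$ and
smooth in $k$. At $k=0$ we have $f_\lambda\equiv\lambda$, so $A=1$ and $B=0$.

\begin{lemma}\label{dbar}
We have $u^\pm=\exp\delta^\pm$, where $\delta^\pm$ is continuous on $\C^2$,
smooth in $k$, zero at $k=0$, and
\begin{equation}\label{asym}
|\delta^\pm(z,k)-kz|\le\rho(k).
\end{equation}
There is a continuous function $\tau(k)$, independent of $z$, such that
\begin{equation}\label{keq}
\pbk\delta^\pm=\pm\tau\,e^{-2i\im\delta^\pm}.
\end{equation}
\end{lemma}

\begin{proof}
At a point where $|A|=|B|$, some $f_\lambda$ with $|\lambda|=1$ would vanish.
Hence $|B|<|A|$ on all of $\C^2$. Let $\log A$ be the continuous logarithm
vanishing at $k=0$, and put
\[
\delta^\pm=\log A+\Log(1\pm B/A).
\]
For $|\lambda|=1$ we also have
\[
kz+m_\lambda=\log A+\Log\big(1+\ol{\lambda^2B}/A\big),
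\]
because both sides are continuous logarithms of $f_\lambda/\lambda$ vanishing at
$k=0$. At a given point $(z,k)$, choose $\lambda$ so that
$\ol{\lambda^2B}=\pm B$. Then $\delta^\pm=kz+m_\lambda$ at that point, which
proves \eqref{asym}.

The limit of $zPh_\lambda(k)$ as $z\to\infty$ is $\frac1\pi\int h_\lambda(k)\,dx$.
Being $\R$-linear in $\lambda$, it has the form $a(k)\lambda+\ol{\tau(k)\lambda}$
with $a$ and $\tau$ smooth. Write $k=k_1+ik_2$. By \eqref{rep}, the map
$k\mapsto f_\lambda(\cdot,k)$ is smooth into $W^{1,p}_{loc}$, so
\[
\p_{k_1}f_\lambda+\p_{k_2}f_{i\lambda}
=e^{kz}\big(zPh_\lambda+izPh_{i\lambda}
+P(\p_{k_1}h_\lambda+\p_{k_2}h_{i\lambda})\big)
\]
is a solution of \eqref{belt}. Here the terms $\pm\lambda ze^{kz}$ have
cancelled. The bracket tends to $2\ol{\tau\lambda}$ as $z\to\infty$, so by
Lemma \ref{cgo} this solution is $f_{2\ol{\tau\lambda}}$. In terms of \eqref{AB},
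\[
\lambda\,\pbk A+\ol\lambda\;\ol{\pbk B}=\lambda\,\tau\ol B+\ol\lambda\,\ol\tau A
\qquad\text{for all }\lambda\in\C.
\]
Thus $\pbk A=\tau\ol B$ and $\pbk B=\tau\ol A$. It follows that
$\pbk u^\pm=\pm\tau\ol{u^\pm}$, which is \eqref{keq}.
\end{proof}

Now take two coefficients $\mu_1,\mu_2$ as above, with corresponding functions
$f^{(j)}_\lambda$, $u_j^\pm$, $\delta_j^\pm$ and $\tau_j$.

\begin{lemma}\label{point}
If there are points $z_1,z_2\in\C$ with $u_1^+(z_1,k)=u_2^+(z_2,k)$ for all
$k\in\C$, then $z_1=z_2$ and $\mu_1=\mu_2$ a.e.
\end{lemma}

\begin{proof}
By uniqueness of continuous logarithms,
$\delta_1^+(z_1,\cdot)=\delta_2^+(z_2,\cdot)$. So $z_1=z_2$ by \eqref{asym} and
Lemma \ref{growth}, and $\tau_1=\tau_2=:\tau$ by \eqref{keq}.

Fix either sign and omit it from the notation. Let $z\in\C$ and $k_0\ne0$. By
\eqref{asym}, the continuous map
$\zeta\mapsto\zeta-(\delta_2(\zeta,k_0)-\delta_1(z,k_0))/k_0$ is bounded. By
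Brouwer's theorem it has a fixed point $\zeta$. The smooth function
\[
d(k)=\delta_1(z,k)-\delta_2(\zeta,k)
\]
then vanishes at both $0$ and $k_0$. By \eqref{keq}, \eqref{asym} and
Lemma \ref{growth},
\[
|\pbk d|\le2|\tau|\,|d|,\qquad d(k)=(z-\zeta)k+o(|k|).
\]

Suppose $\zeta\ne z$. Then $d$ has winding number one along a circle $|k|=R$ with
$R>|k_0|$. On the disc $|k|<2R$ we can write $\pbk d=bd$ with $b$ bounded and
measurable. With $P$ acting in the variable $k$, the function $e^{-Pb}d$ is
holomorphic in this disc. It has winding number one along $|k|=R$ and two
distinct zeros inside, which is impossible.

Hence $\zeta=z$, and so $\delta_1^\pm(z,k_0)=\delta_2^\pm(z,k_0)$ for all $z$ and
all $k_0\neq0$. By \eqref{AB}, the non-constant function
$f=f_1^{(1)}(\cdot,1)=f_1^{(2)}(\cdot,1)$ solves \eqref{belt} for both
coefficients. As $\p f\ne0$ a.e., we get $\mu_1=\mu_2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:end}
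Let $F_j=F_{\sigma_j}$, $\gamma_j$ and $\mu_j$ be associated with $\sigma_j$ as
above. The map $G=F_1\circ F_2^{-1}$ is holomorphic near infinity, and
$G(z)=z+O(1/z)$.

Fix $k,\lambda\in\C$ and apply Lemma \ref{glue} to
$U_1(z)=\re f_\lambda^{(1)}(F_1(z),k)$. By \eqref{dict}, the resulting function
is $U_2=\re f\circ F_2$ for a solution $f$ of \eqref{belt} with coefficient
$\mu_2$. Outside a large disc, $f(z)$ and $f_\lambda^{(1)}(G(z),k)$ are
holomorphic and have the same real part. After adding an imaginary constant to
$f$, they are equal there. Since $G(z)-z\to0$, it follows that
$e^{-kz}f(z)\to\lambda$. Hence $f=f_\lambda^{(2)}(\cdot,k)$ by Lemma \ref{cgo}.

By \eqref{AB} we now have $U_j(z)=\re\big(\lambda u_j^+(F_j(z),k)\big)$ for
$j=1,2$. These functions agree outside $\Om$, and $\lambda$ is arbitrary, so
\[
u_1^+(F_1(z),k)=u_2^+(F_2(z),k)\qquad\text{for all }z\notin\Om,\ k\in\C.
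\]
Lemma \ref{point} gives $F_1=F_2$ on $\C\setminus\Om$ and $\mu_1=\mu_2$, that is,
$\gamma_1=\gamma_2$. The quasiconformal map $F=F_2^{-1}\circ F_1$ is therefore
the identity on $\C\setminus\Om$, and
\[
F_*\sigma_1=(F_2^{-1})_*(\gamma_1I)=(F_2^{-1})_*(\gamma_2I)=\sigma_2.
\]
This proves Theorem \ref{main}. \qed

\section{PROOFS OF THE CONSEQUENCES}\label{sec:cons}

\begin{proof}[Proof of Theorem \ref{iso}]
For a scalar conductivity, $\alpha=0$ in Subsection \ref{sec:prel}. So $F_j$ is
the identity and $\sigma_j=\gamma_jI$. We showed in Subsection \ref{sec:end} that
$\gamma_1=\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $\D=\{|z|<3\}$, let $r$ be as in the proof of Lemma \ref{growth}, and denote
the supremum in the statement by $\omega$. Let $\nu=\mu*\eta$, where $\eta\ge0$
is a standard mollifier supported in $|z|\le1/|k|$. Since $\int\eta=1$ and
$\int\pb\eta=0$, Minkowski's inequality gives $\|\mu-\nu\|_{L^r}\le\omega$ and
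$\|\pb\nu\|_{L^r}\le\|\pb\eta\|_{L^1}\,\omega\le C|k|\omega$. Insert these bounds
in \eqref{est}.
\end{proof}

\end{document}
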